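\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Paley's problem for infinite order]
{Paley's problem for functions of infinite order in $\C^n$ and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A22, 32U05, 32A15, 30D35}
\keywords{Paley's problem, plurisubharmonic function, Nevanlinna characteristic,
infinite order, level set}

\begin{abstract}
In this article, we solve Paley's problem for entire, plurisubharmonic and
meromorphic functions of infinite order on $\C^n$, a case recorded as open by
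Khabibullin. For plurisubharmonic functions we prove that
$\liminf M\,T^{n-1}/(rT')^{n}\leq\pi/(2^{n-1}(n-1)!)$, and that this constant
is optimal. We determine exactly the nondecreasing functions $\psi$ for which
$M=o(T\,\psi(\log T)^n)$ must hold outside a small set of radii. We also show
that Sodin's theorem on integral means does not extend to $\C^n$, $n\geq3$,
with the one-variable extremal function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Paley's problem}

Let $\sigma$ be the rotation invariant probability measure on the unit sphere
$\Sp\subset\C^n$. For a plurisubharmonic function $u$ on $\C^n$, put
$$M(r,u)=\max_{|z|=r}u(z),\qquad T(r,u)=\int_{\Sp}u^+(r\zeta)\,d\sigma(\zeta).$$
When $u=\log|f|$ with $f$ entire, $T(r,u)$ is the Nevanlinna characteristic
$T(r,f)$. The order and the lower order are the upper and lower limits of
$\log T(r)/\log r$ as $r\to\infty$. Since $T$ is convex in $\log r$, it has a
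left derivative $T'$, and we call
$$\rho(r):=rT'(r)/T(r)$$
the local order.

Paley \cite{Pal} asked for the best bound of $M$ in terms of $T$ that holds
along a sequence of radii. For $n=1$ and finite order, the problem was solved
by Govorov \cite{Gov}, and Petrenko \cite{Pet} extended the solution to
meromorphic functions of finite lower order. Dahlberg \cite{Dah} treated
subharmonic functions on $\R^m$. For plurisubharmonic functions of finite
lower order $\lambda$, Khabibullin \cite{Kh99} obtained bounds which are sharp
when $\lambda\leq1$. The range $1<\lambda<\infty$ is the subject of
\cite{Ber}.

For infinite order, $M/T$ can tend to infinity. In one variable the following
results take the place of Govorov's theorem.

\begin{Theorem}\label{t:known}
Let $f$ be a meromorphic function of infinite order on $\C$, and put
$L(r,f)=\max_{|w|=r}\log^+|f(w)|$.

$1)$ \textup{(Bergweiler and Bock \cite{BB})}
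$\displaystyle\liminf_{r\to\infty}\frac{L(r,f)}{\rho(r)T(r,f)}\leq\pi$.

$2)$ \textup{(Chuang \cite{Chu}, Marchenko and Shcherba \cite{MS}, Dai, Drasin
and Li \cite{DDL})} If $f$ is entire, and $\psi$ is positive and increasing
with $\int^\infty dt/\psi(t)<\infty$, then
$L(r,f)=o\big(T(r,f)\psi(\log T(r,f))\big)$ on a set of logarithmic density
one.
\end{Theorem}

Khabibullin noted in his survey \cite[Section 3]{Kh02} that no analogue of
these results was known for entire or meromorphic functions of several
variables. We are not aware of any later treatment.

\begin{Question}\label{q:main}
What are the sharp forms of Theorem \ref{t:known} on $\C^n$, $n\geq2$?
\end{Question}

We answer Question \ref{q:main} in the next three subsections. From now on
$n\geq2$.

\subsection{The sharp estimate for functions of infinite order}

Put
$$c_n:=2^{n-1}(n-1)!.$$

Theorem \ref{t:known} cannot hold on $\C^n$ as it stands. In Section
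\ref{sec:sharp} we give an entire function $f$ with
\begin{equation}\label{e:example}
M(r,\log|f|)\sim e^r,\qquad T(r,f)\sim\frac{c_n}{\pi}\,\frac{e^r}{r^n},\qquad
\rho(r)\sim r .
\end{equation}
So $M/T$ can be as large as a multiple of $\rho^n$. On the other hand, the
Poisson kernel of the ball in $\R^{2n}$ only leads to the power $2n-1$. Our
main result says that \eqref{e:example} gives both the right power and the
right constant.

\begin{Theorem}\label{t:main}
Let $u$ be a plurisubharmonic function of infinite order on $\C^n$. Then
\begin{equation}\label{e:main}
\liminf_{r\to\infty}\frac{M(r,u)}{\rho(r)^n\,T(r,u)}\leq\frac{\pi}{2^{n-1}(n-1)!}.
\end{equation}
Equality holds for $u=\log|f|$ with a suitable entire function $f$.
\end{Theorem}

No regularity of growth is assumed, and the lower order may be finite.

\begin{Remark}\label{r:sharp}
The constant cannot be lowered by prescribing the characteristic. Let
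$F(r)=\sum_{k\geq1}b_kr^k$ be any transcendental entire function with
$b_k\geq0$. Then there is a plurisubharmonic function $u$ with $T(r,u)=F(r)$
for which equality holds in \eqref{e:main}.
\end{Remark}

In \cite{Kh99}, the function is restricted to one complex line, and an upper
bound for $T$ is transferred to that line. For large orders this step loses a
constant factor; the integral inequality proposed in \cite{Kh02} to avoid the
loss is false \cite{Sha}. Using all radii at once raises a different
difficulty, because the line on which $u$ is largest changes with $r$. We
therefore choose a line for each level set, bound the size of that level set
from below, and add up over the levels.

To state the resulting inequality, let $v\geq0$ be plurisubharmonic on $\C^n$
and circular, that is, $v(e^{i\theta}z)=v(z)$. Define the nondecreasing convex
functions
$$A(x):=\int_{\Sp}v(e^x\zeta)\,d\sigma(\zeta),\qquad
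S(x):=\max_{\zeta\in\Sp}v(e^x\zeta)\qquad(x\in\R),$$
and let
$$B(t):=\sigma\{|\zeta_1|\geq e^{-t}\}=(1-e^{-2t})^{n-1}\qquad(t\geq0).$$

\begin{Proposition}\label{p:level}
For all real $a\leq b$,
\begin{equation}\label{e:level}
\int_a^bA(x)\,dx\geq\int_a^b\int_0^\infty\big(S(x-t)-S(a)\big)^+\,dB(t)\,dx .
\end{equation}
Moreover, there is a constant $C$, depending only on $n$, such that
\begin{equation}\label{e:local}
S(x)\leq C\delta^{1-n}A(x+\delta)\qquad(x\in\R,\ 0<\delta\leq1).
\end{equation}
\end{Proposition}

Inequality \eqref{e:level} is an equality when $v$ depends only on $z_1$ and
$S(a)=0$. It involves no radius beyond $e^b$, and this is what allows us to
use it for functions of arbitrarily fast growth.

\subsection{Meromorphic functions}

Let $f$ be meromorphic on $\C^n$ and holomorphic near $0$. Write $f=g/h$ with
locally coprime entire functions $g,h$ and $h(0)=1$. The Nevanlinna
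characteristic is
$$T(r,f)=\int_{\Sp}\max\{\log|g(r\zeta)|,\log|h(r\zeta)|\}\,d\sigma(\zeta).$$
If $f$ has poles, they meet every large sphere. So, as is usual for finite
order \cite{Kh02}, we consider the restrictions $f_\zeta(w)=f(w\zeta)$,
$\zeta\in\Sp$.

\begin{Theorem}\label{t:mero}
Let $f$ be as above and of infinite order, and let $\rho$ be the local order
of $T(r,f)$. Then for every $\zeta\in\Sp$,
\begin{equation}\label{e:mero1}
\liminf_{r\to\infty}\frac{L(r,f_\zeta)}{\rho(r)^n\,T(r,f)}\leq\frac{\pi}{c_n}.
\end{equation}
Moreover,
\begin{equation}\label{e:mero2}
\liminf_{r\to\infty}\frac{\sup_{\zeta\in\Sp}T(r,f_\zeta)}{\rho(r)^{n-1}\,T(r,f)}
\leq\frac1{c_n}.
\end{equation}
Both constants are optimal.
\end{Theorem}

\subsection{Optimal estimates in terms of the characteristic alone}

The second part of Theorem \ref{t:known} takes the following form.

\begin{Theorem}\label{t:psi}
Let $\psi:[0,\infty)\to[2,\infty)$ be nondecreasing and unbounded.

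$1)$ Suppose that $\int_0^\infty dt/\psi(t)<\infty$. If $u$ is as in Theorem
\ref{t:main}, then
$$M(r,u)=o\big(T(r,u)\,\psi(\log T(r,u))^n\big)$$
outside a set of finite logarithmic measure. If $f$ is as in Theorem
\ref{t:mero} and $\zeta\in\Sp$, then
$$L(r,f_\zeta)=o\big(T(r,f)\,\psi(\log T(r,f))^n\big)$$
outside a set of logarithmic density zero.

$2)$ Suppose that $\int_0^\infty dt/\psi(t)=\infty$. Then there is an entire
function $f$ of infinite order on $\C^n$ with
$$\liminf_{r\to\infty}\frac{M(r,\log|f|)}{T(r,f)\,\psi(\log T(r,f))^n}>0.$$
\end{Theorem}

Part $1)$ follows from \eqref{e:local} by Borel's classical argument. Part
$2)$ shows that the exponent and the integral condition are exact.

\subsection{Integral means}

The general Paley problem replaces the maximum by
$$m_q(r,u)=\Big(\int_{\Sp}u^+(r\zeta)^q\,d\sigma(\zeta)\Big)^{1/q}.$$
It was solved in the plane by Sodin (see \cite[Theorem 3.6]{Kh02}), and for
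subharmonic functions on $\R^m$ by Kondratyuk, Tarasyuk and Vasyl'kiv
\cite{KTV}. For lower order $0<\lambda<1/2$, Sodin's extremal function is
$$W(z)=|z_1|^\lambda\cos(\lambda\arg z_1),\qquad|\arg z_1|\leq\pi,$$
for every $q$. By \cite{Kh99}, the same function is extremal on $\C^n$ when
$q=\infty$. Together with Theorem \ref{t:main}, this suggests that the
one-variable extremal functions always remain extremal. That is false.

\begin{Theorem}\label{t:means}
Let $n\geq3$, $0<\lambda<1/2$ and $1<q<\infty$. There is an entire function
$f$ on $\C^n$, of order and lower order $\lambda$, such that
$$\liminf_{r\to\infty}\frac{m_q(r,\log|f|)}{T(r,f)}>\frac{m_q(1,W)}{T(1,W)} .$$
\end{Theorem}

We do not determine the best constant for finite $q$, and we do not know
whether Theorem \ref{t:means} holds for $n=2$.

\section{Proof of the sharp estimates}

\subsection{Two lemmas used to prove Theorems \ref{t:main} and \ref{t:mero}}
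\label{sub:setup}

We treat two cases together.

(P) For a plurisubharmonic function $u$, put $U=u^+$ and $Q(x)=M(e^x,u^+)$.

(M) For $f=g/h$ and a fixed $\zeta_0\in\Sp$, put
$U=\max\{\log|g|,\log|h|\}$ and $Q(x)=L(e^x,f_{\zeta_0})$.

In both cases let
$$v(z):=\frac1{2\pi}\int_{-\pi}^{\pi}U(e^{it}z)\,dt.$$
This function is circular and plurisubharmonic, and $v\geq U(0)\geq0$. Define
$A$ and $S$ from $v$ as above. Then $A(x)=T(e^x)$ and $A'(x)/A(x)=\rho(e^x)$.
In case (M), Jensen's formula gives
\begin{equation}\label{e:slice}
T(e^x,f_\zeta)\leq v(e^x\zeta)\leq S(x)\qquad(\zeta\in\Sp).
\end{equation}

The first lemma is a weak form of the one-variable inequalities of Petrenko
\cite{Pet} and Ess\'en \cite{Ess}. The second is a version of the growth lemma
of Bergweiler and Bock \cite{BB}. Both are proved in Section \ref{sec:prep}.

\begin{Lemma}\label{l:line}
In both cases, for every $p\geq1$ and every $\phi\in C^2_c(\R)$ with
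$\phi\geq0$,
$$\int_\R Q\phi\,dx\leq\pi p\int_\R S\max\{\phi,p^{-2}\phi''\}\,dx .$$
\end{Lemma}

\begin{Lemma}\label{l:peak}
Let $A$ be positive and continuous on $[x_0,\infty)$, with
$\limsup_{x\to\infty}x^{-1}\log A(x)=\infty$. There are sequences
$x_j\to\infty$ and $p_j\to\infty$ such that
$$A(x_j+s/p_j)\leq(1-s/j)^{-j}A(x_j)\qquad(|s|\leq j/2).$$
\end{Lemma}

We use the following standard fact (see \cite[Section 2.2]{JP}). If
$D\subset\C^n$ is a balanced pseudoconvex domain, then its Minkowski function
$H(z)=\inf\{t>0:z/t\in D\}$ satisfies $D=\{H<1\}$ and $H(wz)=|w|H(z)$ for
$w\in\C$, and $\log H$ is plurisubharmonic or identically $-\infty$.

\subsection{Proof of Proposition \ref{p:level}}

Write $\zeta=(\zeta_1,\zeta')$. The measure $\sigma$ is invariant under
$\zeta'\mapsto e^{it}\zeta'$. Hence the submean inequality gives, as in
\cite{Kh99},
\begin{equation}\label{e:submean}
\int_{\Sp}V(\zeta)\,d\sigma(\zeta)\geq\int_{\Sp}V(\zeta_1,0)\,d\sigma(\zeta)
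\end{equation}
for every plurisubharmonic $V\geq0$. By the maximum principle,
$v(wz)\leq v(z)$ for $|w|\leq1$.

To prove \eqref{e:local}, choose unitary coordinates with $S(x)=v(e^x,0)$, and
apply \eqref{e:submean} to $V(z)=v(e^{x+\delta}z)$. We have
$V(\zeta_1,0)\geq S(x)$ when $|\zeta_1|\geq e^{-\delta}$. So
$A(x+\delta)\geq B(\delta)S(x)$, and $B(\delta)\geq(\delta/2)^{n-1}$ for
$\delta\leq1$.

To prove \eqref{e:level}, fix a level $c>S(a)$. The set $D_c=\{v<c\}$ is a
balanced pseudoconvex domain. Suppose first that $D_c\neq\C^n$. Let $H$ be its
Minkowski function, and let $H_0>0$ be the maximum of $H$ on $\Sp$, which is
attained by upper semicontinuity. Then
$$v(e^x\zeta)\geq c\iff x+\log H(\zeta)\geq0,\qquad
S(x)\geq c\iff x+\log H_0\geq0 .$$
Choose unitary coordinates, depending on $c$, in which $H(1,0)=H_0$. Applying
\eqref{e:submean} to $V=(b+\log H)^+$, we obtain
\begin{equation}\label{e:onelevel}
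\begin{split}
\int_{-\infty}^b\sigma\{\zeta:v(e^x\zeta)\geq c\}\,dx
&=\int_{\Sp}(b+\log H)^+\,d\sigma\\
&\geq\int_0^\infty(b+\log H_0-t)^+\,dB(t)\\
&=\int_{-\infty}^b\int_0^\infty\mathbf 1_{\{S(x-t)\geq c\}}\,dB(t)\,dx .
\end{split}
\end{equation}
The first and last terms do not depend on the coordinates. Both vanish if
$D_c=\C^n$. Integrating over $c>S(a)$ gives
$$\int_{-\infty}^b\int_{\Sp}\big(v(e^x\zeta)-S(a)\big)^+d\sigma\,dx\geq
\int_{-\infty}^b\int_0^\infty\big(S(x-t)-S(a)\big)^+dB(t)\,dx .$$
The inner integrals vanish for $x\leq a$, and the one on the left is at most
$A(x)$. This proves \eqref{e:level}.

\subsection{Proof of Theorems \ref{t:main} and \ref{t:mero}}

We prove the inequalities here and their optimality in Section
\ref{sec:sharp}. Put $Q_1=Q$ and $Q_0=S$. Fix $d\in\{0,1\}$, and let
$m=n-1+d\geq1$. For $p\geq1$ and $0\leq\phi\in C_c^2(\R)$ we have
\begin{equation}\label{e:Qd}
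\int Q_d\,\phi\,dx\leq(\pi p)^d\int S\max\{\phi,p^{-2}\phi''\}\,dx .
\end{equation}
This is Lemma \ref{l:line} for $d=1$, and it is trivial for $d=0$. In view of
\eqref{e:slice}, it suffices to show that
$$\liminf_{x\to\infty}\frac{Q_d(x)}{A(x)\,(A'(x)/A(x))^m}\leq\frac{\pi^d}{c_n}.$$

Suppose that this fails. We use the inequality $y^m\geq my-(m-1)$, $y\geq0$,
with $y=A'/(pA)$. It shows that for some $\varepsilon>0$, all large $x$ and
all $p>0$,
\begin{equation}\label{e:contra}
Q_d(x)\geq(1+\varepsilon)\frac{\pi^d}{c_n}\,p^m
\Big(\frac{m}{p}A'(x)-(m-1)A(x)\Big).
\end{equation}

\medskip
\emph{Step 1: rescaling.} Take $x_j,p_j$ from Lemma \ref{l:peak}, and set
$$A_j(s)=\frac{A(x_j+s/p_j)}{A(x_j)},\qquad
S_j(s)=\frac{c_n}{p_j^{\,n-1}}\,\frac{S(x_j+s/p_j)}{A(x_j)} .$$
These functions are nonnegative, nondecreasing and convex. We have
$A_j(0)=1$ and $A_j(s)\leq(1-s/j)^{-j}$ for $|s|\leq j/2$. By \eqref{e:local},
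$S_j(s)\leq CA_j(s+1)$ for large $j$. After passing to a subsequence,
$A_j\to\alpha$ and $S_j\to\beta$ locally uniformly on $\R$, where
$$\alpha(0)=1,\qquad\alpha(s)\leq e^s,\qquad\beta(s)\leq C\alpha(s+1).$$
In particular, the functions
$$\tilde\alpha(s):=e^{-s}\alpha(s),\qquad\tilde\beta(s):=e^{-s}\beta(s)$$
are bounded on $\R$. Below, $a,b$ are real numbers with $b\geq a+2$, and $C$
does not depend on them.

\medskip
\emph{Step 2: the limit of \eqref{e:level}.} Locally uniformly for $t\geq0$,
$$\frac{p^{n-1}}{c_n}\,\frac{d}{dt}B(t/p)\longrightarrow
k(t):=\frac{t^{n-2}}{(n-2)!}\qquad(p\to\infty).$$
We rescale \eqref{e:level} and let $j\to\infty$. Only a bounded range of $t$
contributes, so for every $y\geq a$,
$$\int_a^y\alpha(s)\,ds\geq
\int_a^y\int_0^\infty\big(\beta(s-t)-\beta(a)\big)^+k(t)\,dt\,ds .$$
On $[a,b]$ we have
$e^{-s}=e^{-b}+\int_a^b\mathbf 1_{\{s\leq y\}}e^{-y}\,dy$. Therefore
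$$\int_a^b\tilde\alpha\,ds\geq
\int_0^\infty k(t)\int_a^be^{-s}\big(\beta(s-t)-\beta(a)\big)^+ds\,dt .$$
The inner integral is at least
$$e^{-t}\Big(\int_a^b\tilde\beta\,ds-\int_{b-t}^b\tilde\beta\,ds-\tilde\beta(a)\Big).$$
For $t\leq b-a$ this follows by substituting $s+t$ for $s$, and for $t>b-a$
the bracket is nonpositive. Since $\int_0^\infty k(t)e^{-t}dt=1$, we get
\begin{equation}\label{e:I}
\int_a^b\tilde\beta\,ds\leq\int_a^b\tilde\alpha\,ds+\tilde\beta(a)
+\int_0^\infty k(t)e^{-t}\int_{b-t}^b\tilde\beta\,ds\,dt .
\end{equation}

\medskip
\emph{Step 3: the limit of \eqref{e:Qd}.} Let $0\leq\varphi\in C_c^2(\R)$.
Take $p=p_j$ and $\phi(x)=\varphi(p_j(x-x_j))$ in \eqref{e:Qd}, and use
\eqref{e:contra}. For large $j$ this gives
$$(1+\varepsilon)\int\big(mA_j'-(m-1)A_j\big)\varphi\,ds\leq
\int S_j\max\{\varphi,\varphi''\}\,ds .$$
We integrate by parts and let $j\to\infty$:
$$(1+\varepsilon)\int\alpha\big(-m\varphi'-(m-1)\varphi\big)\,ds\leq
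\int\beta\max\{\varphi,\varphi''\}\,ds .$$
Choose $\varphi=e^{-s}\chi$, where $0\leq\chi\leq1$ is supported in $[a,b]$,
equals $1$ on $[a+1,b-1]$, and satisfies $|\chi'|+|\chi''|\leq C$. Then
$$-m\varphi'-(m-1)\varphi=e^{-s}(\chi-m\chi'),\qquad
\varphi''=e^{-s}(\chi-2\chi'+\chi'').$$
With $J=[a,a+1]\cup[b-1,b]$, it follows that
\begin{equation}\label{e:II}
(1+\varepsilon)\int_a^b\tilde\alpha\,ds\leq\int_a^b\tilde\beta\,ds
+C\sup_J(\tilde\alpha+\tilde\beta).
\end{equation}

\medskip
\emph{Step 4: the contradiction.} By \eqref{e:I} and \eqref{e:II},
\begin{equation}\label{e:III}
\varepsilon\int_a^b\tilde\alpha\,ds\leq C\sup_J(\tilde\alpha+\tilde\beta)
+\int_0^\infty k(t)e^{-t}\int_{b-t}^b\tilde\beta\,ds\,dt .
\end{equation}
The right side is bounded independently of $a$ and $b$, so $\tilde\alpha$ is
integrable on $\R$. As $\alpha$ is nondecreasing,
$\tilde\alpha(s)\leq e\int_s^{s+1}\tilde\alpha$. Hence $\tilde\alpha(s)\to0$
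as $s\to\pm\infty$, and the same holds for $\tilde\beta$.

Now let $a\to-\infty$ and $b\to+\infty$. By dominated convergence, the right
side of \eqref{e:III} tends to $0$. Thus $\int_\R\tilde\alpha=0$, which is
impossible because $\tilde\alpha$ is continuous and $\tilde\alpha(0)=1$. This
proves \eqref{e:main}, \eqref{e:mero1} and \eqref{e:mero2}.

\section{Proof of the estimates in terms of the characteristic}

\subsection{Proof of part 1) of Theorem \ref{t:psi}}

We keep the notation of subsection \ref{sub:setup}. Since
$\sum1/\psi(k)<\infty$, there are $\delta_k\in(0,1]$ with
$$\sum\delta_k<\infty,\qquad\varepsilon_k:=(\delta_k\psi(k))^{-n}\to0 .$$
For large $k$ define $y_k$ by $A(y_k)=e^k$, and let
$I_k=[y_k,y_{k+1}-2\delta_k]$, which may be empty. The union of the $I_k$
covers a half-line up to a set of finite measure. For $x\in I_k$, inequality
\eqref{e:local} gives
\begin{equation}\label{e:Ik}
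S(x+\delta_k)\leq C\delta_k^{1-n}e^k,\qquad
A(x)\,\psi(\log A(x))^n\geq e^k\psi(k)^n .
\end{equation}

In case (P), apply the Poisson formula on the complex line through a point
where $u^+$ attains $Q(x)$. This gives
$$Q(x)\leq\frac{e^\delta+1}{e^\delta-1}\,S(x+\delta)\leq\frac3\delta\,S(x+\delta)
\qquad(0<\delta\leq1).$$
By \eqref{e:Ik}, $Q\leq C\varepsilon_kA\,\psi(\log A)^n$ on $I_k$, as
required.

In case (M), let $I\subset I_k$ be an interval. Apply Lemma \ref{l:line} with
$p=1/\delta_k$ and a function $0\leq\phi\leq1$ which equals $1$ on $I$, is
supported within distance $\delta_k$ of $I$, and satisfies
$|\phi''|\leq C\delta_k^{-2}$. By \eqref{e:Ik},
$$\int_I\frac{Q}{A\,\psi(\log A)^n}\,dx\leq C\varepsilon_k(|I|+\delta_k).$$
Summing over $k$, we see that the integral of $Q/(A\psi(\log A)^n)$ over
$\bigcup_kI_k\cap(-\infty,X]$ is $o(X)$. A nonnegative function whose averages
over $[0,X]$ tend to $0$ tends to $0$ outside a set of density zero. This
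finishes the proof.

\subsection{A lemma used to prove part 2)}

Put $\Pi(s)=\prod_{k=1}^{n-1}\big(1+\frac{s}{2k}\big)$. The beta integral
gives $\int_0^\infty e^{-st}dB(t)=1/\Pi(s)$ for $\re s\geq0$. Under $\sigma$,
the variable $\arg\zeta_1$ is uniformly distributed and independent of
$|\zeta_1|$. So for bounded measurable $\Theta$,
\begin{equation}\label{e:beta}
\int_{\Sp}|\zeta_1|^s\,\Theta(\arg\zeta_1)\,d\sigma
=\frac1{2\pi\Pi(s)}\int_{-\pi}^\pi\Theta(\theta)\,d\theta .
\end{equation}

For an integer $p\geq1$, let $U_p(w)=\re w^p$ if $|\arg w|\leq\pi/(2p)$, and
$U_p(w)=0$ otherwise. This function is subharmonic on $\C$. By
\eqref{e:beta},
\begin{equation}\label{e:Up}
T(r,U_p(z_1))=\frac{r^p}{P(p)},\qquad\text{where }
P(p):=\pi p\,\Pi(p)\geq\frac{\pi}{c_n}p^n .
\end{equation}

We need bounds for the Mittag-Leffler functions with explicit dependence on
the order. They are proved in Section \ref{sec:prep}.

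\begin{Lemma}\label{l:ML}
Let $p\geq2$ be an integer and $E_p(w)=\sum_{k\geq0}w^k/\Gamma(1+k/p)$. Then
$E_p(r)\geq\exp(r^p)$ for $r\geq0$, and $|E_p(w)|\leq2p\exp U_p(w)$ for
$w\in\C$.
\end{Lemma}

\subsection{Proof of part 2) of Theorem \ref{t:psi}}

For $k\geq0$, let $\gamma_k$ be the least power of $2$ with
$\gamma_k\geq\psi(k+4)$. Put $y_0=0$ and $y_{k+1}=y_k+1/\gamma_k$. The
divergence of the integral gives $y_k\to\infty$. Let $\Phi$ be the convex
function on $[0,\infty)$ which is affine on each $[y_k,y_{k+1}]$ and has
$\Phi(y_k)=k$.

Let $J_1,J_2,\dots$ be the consecutive maximal intervals on which $\Phi$ is
affine. Write $\Phi=\ell_j$ on $J_j$, where $\ell_j$ is an affine function of
slope $p_j$. Then $p_1\geq2$, $p_{j+1}\geq2p_j$ and $p_j|J_j|\geq1$.

Let $x\in J_i$. Each interval $J_l$ strictly between $J_i$ and $J_j$
contributes at least $|p_l-p_j|\,|J_l|\geq1/2$ to $\Phi(x)-\ell_j(x)$. Hence
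\begin{equation}\label{e:sum}
\sum_je^{\ell_j(x)}\leq e^{\Phi(x)}\Big(1+2\sum_{l\geq0}e^{-l/2}\Big)
\leq7e^{\Phi(x)}\qquad(x\geq0).
\end{equation}

Define $a_j>0$ by $a_j^{p_j}=P(p_j)e^{\ell_j(0)}$, and put
$$u(z)=\sum_jU_{p_j}(a_jz_1),\qquad f(z)=\sum_jp_j^{-2}E_{p_j}(a_jz_1).$$
For $|z|\leq e^x$, the $j$-th term of $u$ is at most
$P(p_j)e^{-p_j}e^{\ell_j(x+1)}$. So the first series converges locally
uniformly, by \eqref{e:sum}. By Lemma \ref{l:ML}, the $j$-th term of $f$ has
modulus at most $2p_j^{-1}e^{u}$. Thus $f$ is entire and $|f|\leq2e^u$. Now
\eqref{e:Up} and \eqref{e:sum} give
$$T(e^x,f)\leq\log2+7e^{\Phi(x)}\leq e^{\Phi(x)+3}.$$

Let $x\in[y_k,y_{k+1}]\subset J_i$ be large. Then
$p_i=\gamma_k\geq\psi(\Phi(x)+3)$. All Taylor coefficients of $f$ are
nonnegative, so
$$\log f(e^x,0)\geq P(p_i)e^{\Phi(x)}-2\log p_i\geq
\frac{\pi}{2c_n}\,p_i^ne^{\Phi(x)} .$$
Since $\Phi(x)/x\to\infty$, the function $f$ has infinite order. Combining the
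last two displays,
$$M(e^x,\log|f|)\geq\frac{\pi}{2e^3c_n}\,T(e^x,f)\,\psi(\log T(e^x,f))^n$$
for all large $x$. Theorem \ref{t:psi} is proved.

\section{Proof of the result on integral means}

In this section we prove Theorem \ref{t:means}. We perturb $W$ by a rapidly
oscillating function. On spheres, the terms linear in the perturbation almost
cancel, while its square does not. The positive constants $c,C$ below depend
only on $n,q,\lambda$, until the parameter $\tau$ has been fixed.

\subsection{A plurisubharmonic example}

Let $\mu=\lambda+i\tau$ with $\tau\geq1$. For $|\theta|\leq\pi$, put
$$\Theta(\theta)=\frac{\lambda\sin\pi\lambda}{\mu\sin\pi\mu}\cos\mu\theta,\qquad
\eta(z)=\re\big(|z_1|^\mu\,\Theta(\arg z_1)\big).$$
Recall that for $0<\re s<1$ and $|\theta|<\pi$,
$$\int_0^\infty\log\Big|1+\frac{re^{i\theta}}t\Big|\,t^{s-1}dt
=\frac{\pi r^s\cos s\theta}{s\sin\pi s}.$$
It follows that $V:=W+\eta$ is the potential
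$$V(z)=\int_0^\infty\log\Big|1+\frac{z_1}t\Big|\,d\nu(t),\qquad
d\nu=\frac{\lambda\sin\pi\lambda}{\pi}\,t^{\lambda-1}\big(1+\cos(\tau\log t)\big)dt .$$
As $\nu\geq0$, the function $V$ is plurisubharmonic.

We have $|\cos\mu\theta|^2=\cos^2\lambda\theta+\sinh^2\tau\theta$ and
$|\sin\pi\mu|^2=\sin^2\pi\lambda+\sinh^2\pi\tau$. Hence
\begin{equation}\label{e:Theta}
|\Theta(\theta)|\leq\frac C\tau e^{-\tau(\pi-|\theta|)},\qquad
|\Theta(\theta)|\geq\frac c\tau\quad\text{if }\pi-|\theta|\leq\frac1\tau .
\end{equation}
Also $W\geq|z_1|^\lambda\cos\pi\lambda$, and $\cos\pi\lambda>0$. So
$|\eta|\leq W/2$ when $\tau$ is large. Then $V\geq0$, and Taylor's formula
gives, for $z_1\neq0$,
\begin{equation}\label{e:Taylor}
V^q\geq W^q+qW^{q-1}\eta+cW^{q-2}\eta^2 .
\end{equation}

Write $\langle\,\cdot\,\rangle_r$ for the mean over the sphere of radius $r$.
We use \eqref{e:beta}, \eqref{e:Theta} and the bound
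$|\Pi(s)|\geq c|\operatorname{Im}s|^{n-1}$. Since
$\int|\Theta|\,d\theta\leq C\tau^{-2}$,
$$|\langle\eta\rangle_r|\leq C\tau^{-n-1}r^\lambda,\qquad
|\langle W^{q-1}\eta\rangle_r|\leq C\tau^{-n-1}r^{q\lambda}.$$
Next, with $\theta=\arg z_1$,
$$W^{q-2}\eta^2=\tfrac12|z_1|^{q\lambda}(\cos\lambda\theta)^{q-2}
\Big(|\Theta(\theta)|^2+\re\big(|z_1|^{2i\tau}\Theta(\theta)^2\big)\Big),$$
and $c\tau^{-3}\leq\int|\Theta|^2d\theta\leq C\tau^{-3}$. Therefore
$$\langle W^{q-2}\eta^2\rangle_r\geq\big(c\tau^{-3}-C\tau^{-n-2}\big)r^{q\lambda}.$$
By \eqref{e:Taylor}, for all $r>0$,
\begin{align*}
m_q(r,V)^q&\geq r^{q\lambda}\big(m_q(1,W)^q+c\tau^{-3}-C\tau^{-n-1}\big),\\
T(r,V)&\leq r^\lambda\big(T(1,W)+C\tau^{-n-1}\big).
\end{align*}
Since $n\geq3$, we can fix $\tau$ so large that
\begin{equation}\label{e:gain}
\inf_{r>0}\frac{m_q(r,V)}{T(r,V)}>\frac{m_q(1,W)}{T(1,W)} .
\end{equation}

\subsection{Passing to an entire function}

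The function $N(t)=\nu([0,t])$ is continuous, strictly increasing, unbounded,
and at most $Ct^\lambda$. Define $t_k$ by $N(t_k)=k$, and let
$f(z)=\prod_{k\geq1}(1+z_1/t_k)$. Integration by parts gives, for $z_1$ off
the negative axis,
$$\big|\log|f(z)|-V(z)\big|\leq
\int_0^\infty\frac{|z_1|\min\{1,Ct^\lambda\}}{t\,|t+z_1|}\,dt .$$
Splitting the integral at $|z_1|/2$ and $2|z_1|$, we bound it by
$$C\log(2+|z_1|)+C\log\frac{2\pi}{\pi-|\arg z_1|}.$$
As $V\geq0$, the $L^q(\sigma)$ norm of $\log^+|f|-V$ on the sphere of radius
$r$ is $O(\log r)$. Since $W/2\leq V\leq3W/2$, the function $f$ has order and
lower order $\lambda$. Theorem \ref{t:means} now follows from \eqref{e:gain}.

\section{Proofs of preparatory results}\label{sec:prep}

\subsection{Proof of Lemma \ref{l:line}}

In each case we use a function $G$ with the following properties:

$1)$ $G$ is continuous on $\R\times[0,\pi]$ and subharmonic in the interior;

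$2)$ $0\leq G(x,0)\leq G(x,\theta)\leq2\pi S(x)$;

$3)$ $\liminf_{\theta\downarrow0}\theta^{-1}(G(x,\theta)-G(x,0))\geq2Q(x)$.

In case (P), the standard smooth regularizations of $u^+$ decrease to $u^+$,
and the corresponding functions $Q$ and $S$ decrease to those of $u^+$. So we
may assume that $U$ is smooth and nonnegative. Put
$$G(x,\theta)=\max_{\zeta\in\Sp}\int_{-\theta}^\theta U(e^{x+it}\zeta)\,dt .$$
For fixed $\zeta$, the Laplacian of the integral in $(x,\theta)$ equals
$\int_{-\theta}^\theta\Delta_{x,t}[U(e^{x+it}\zeta)]\,dt\geq0$. So $G$ is a
continuous supremum of subharmonic functions, which gives $1)$. Properties
$2)$ and $3)$ are immediate.

In case (M), we use Baernstein's theorem (\cite{Bae}; see also
\cite[Chapter 9]{Hay2}): if $u_1,u_2\not\equiv-\infty$ are subharmonic on
$\C$, then
$$G(x,\theta)=\sup_{E\subset[-\pi,\pi],\ |E|=2\theta}\int_E(u_1-u_2)(e^{x+it})\,dt
+\int_{-\pi}^\pi u_2(e^{x+it})\,dt$$
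has property $1)$. Take $u_1(w)=U(w\zeta_0)$ and $u_2(w)=\log|h(w\zeta_0)|$,
so that $u_1-u_2=\log^+|f_{\zeta_0}|$ almost everywhere on each circle.
Property $2)$ holds because $u_2(0)=0$ and $G(x,\pi)=2\pi v(e^x\zeta_0)$.
Property $3)$ holds because $\log^+|f_{\zeta_0}|$ is continuous with values in
$[0,\infty]$.

Now put
$$Y(\theta)=\int G(x,\theta)\phi(x)\,dx,\qquad
Z(\theta)=\int G(x,\theta)\phi''(x)\,dx .$$
These functions are continuous on $[0,\pi]$, and $Y''+Z\geq0$ on $(0,\pi)$ in
the sense of distributions. So $Y$ is the sum of a convex function and a $C^2$
function. By $2)$, $3)$ and Fatou's lemma, $Y'(0+)\geq2\int Q\phi\,dx$.

Let $\theta_0=\pi/(2p)$. We integrate the nonnegative measure $Y''+Z$ against
$\cos p\theta$ over $(0,\theta_0)$, and integrate by parts twice. This gives
$$Y'(0+)\leq pY(\theta_0)+\int_0^{\theta_0}\big(Z-p^2Y\big)\cos p\theta\,d\theta .$$
By $2)$, the right side is at most
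$$2\pi p\int S\phi\,dx+\frac{2\pi}p\int S\,(\phi''-p^2\phi)^+dx
=2\pi p\int S\max\{\phi,p^{-2}\phi''\}\,dx .$$
The lemma follows.

\subsection{Proof of Lemma \ref{l:peak}}

Put $\Phi=\log A$ and fix $j\geq1$. For $b>x_0+1$, let $y(b)$ be a point where
$\Phi(x)+j\log(b-x)$ attains its maximum on $[x_0,b)$.

Suppose that $y(b)\leq b-2$ for all large $b$. Comparing with $x=b-1$, we get
$$\Phi(b-1)\leq\Phi(y(b))+j\log(b-y(b))\leq\Phi(y(b))+j\,(b-1-y(b)).$$
So for every large $x$ there is $y\in[x_0,x-1]$ with
$\Phi(x)-jx\leq\Phi(y)-jy$. By iteration, $\Phi(x)-jx$ is bounded above, which
contradicts the hypothesis.

Hence there is $b\geq\max\{j,x_0+3\}$ with $y(b)>b-2$. Put $x_j=y(b)$ and
$p_j=j/(b-x_j)>j/2$. For $|s|\leq j/2$, the point $x=x_j+s/p_j$ lies in
$[x_0,b)$, and $b-x=(b-x_j)(1-s/j)$. The maximality of $x_j$ gives the
assertion.

\subsection{Proof of Lemma \ref{l:ML}}

The lower bound follows by keeping the terms with $p\mid k$. Differentiating
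the series, we find
$E_p'=pw^{p-1}E_p+p\sum_{k=1}^{p-1}w^{k-1}/\Gamma(k/p)$. Hence
\begin{equation}\label{e:ML}
E_p(w)=e^{w^p}\Big(1+\sum_{k=1}^{p-1}\frac p{\Gamma(k/p)}
\int_0^wt^{k-1}e^{-t^p}dt\Big).
\end{equation}

Let $\omega^p=1$ and $|\arg(w/\omega)|\leq\pi/(2p)$, so that $\re w^p\geq0$.
If the integral in the $k$-th summand is taken from $0$ to $\omega\infty$,
that summand equals $\omega^k$. In the integral from $w$ to $\omega\infty$ we
substitute $t^p=w^p+s$ with $s\geq0$. Since $|w^p+s|\geq s$,
$$\Big|E_p(w)-e^{w^p}\sum_{k=0}^{p-1}\omega^k\Big|\leq
\sum_{k=1}^{p-1}\frac1{\Gamma(k/p)}\int_0^\infty|w^p+s|^{\frac kp-1}e^{-s}ds
\leq p-1 .$$
The sum $\sum\omega^k$ equals $p$ for $\omega=1$ and $0$ otherwise. This
proves the upper bound when $\re w^p\geq0$.

In each remaining sector, \eqref{e:ML} with a straight path of integration
shows that $E_p$ has polynomial growth. On the boundary of the sector,
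$|E_p|\leq2p$. The Phragm\'en--Lindel\"of principle completes the proof.

\section{Discussion of the constant $\pi/c_n$}\label{sec:sharp}

\subsection{An extremal entire function}

By \cite[Section 4.1]{Hay}, there is an entire function $E$ on $\C$ such that
$E(w)-\exp(e^w+w)$ is bounded in the half-strip
$\Omega=\{\re w>0,\ |\operatorname{Im}w|\leq\pi\}$, and $E$ is bounded outside
$\Omega$. Thus
$$\log^+|E(w)|=\mathbf 1_\Omega(w)\,(\re e^w)^++O(1+|w|).$$
It follows that $L(r,E)\sim e^r$ and
$$T(r,E)\sim\frac{e^r}{2\pi r}\int_{-\pi/2}^{\pi/2}\cos y\,dy=\frac{e^r}{\pi r}.$$

Let $f(z)=E(z_1)$. Then $T(r,f)=\int_0^\infty T(re^{-t},E)\,dB(t)$. The range
$t\geq1$ contributes at most $T(r/e,E)$, which is negligible. For $t=y/r\leq1$,
the quotient $T(re^{-y/r},E)/T(r,E)$ is at most $Ce^{-y/2}$, and it tends to
$e^{-y}$ as $r\to\infty$. By dominated convergence,
$$T(r,f)\sim c_nr^{1-n}\,T(r,E)\int_0^\infty\frac{y^{n-2}e^{-y}}{(n-2)!}\,dy
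\sim\frac{c_n}\pi\,\frac{e^r}{r^n}.$$
Consequently, the convex functions $s\mapsto T(re^{s/r},f)/T(r,f)$ converge to
$e^s$. Their one-sided derivatives at $0$ then converge to $1$, that is,
$\rho(r)\sim r$. This proves \eqref{e:example}.

For this $f$, the quotient in \eqref{e:main} tends to $\pi/c_n$. So does the
quotient in \eqref{e:mero1} for $\zeta=(1,0)$. Since
$\sup_\zeta T(r,f_\zeta)=T(r,E)$, the quotient in \eqref{e:mero2} tends to
$1/c_n$. The proofs of Theorems \ref{t:main} and \ref{t:mero} are now
complete.

\subsection{Proof of Remark \ref{r:sharp}}

Put $u(z)=\sum_{k\geq1}b_kP(k)U_k(z_1)$. The series converges locally
uniformly, so $u$ is plurisubharmonic. By \eqref{e:Up}, $T(r,u)=F(r)$, and $u$
has infinite order because $F$ is transcendental. Jensen's inequality for the
probability weights $b_kr^k/F(r)$ gives
$$M(r,u)=\sum_kb_kP(k)r^k\geq\frac\pi{c_n}\sum_kb_kk^nr^k\geq
\frac\pi{c_n}\,F(r)\Big(\frac{rF'(r)}{F(r)}\Big)^n$$
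for every $r>0$. Together with \eqref{e:main}, this proves the Remark.

\end{document}
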